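# A large deviation principle for lattice gases as slow-fast systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a path-space large deviation principle for exchange dynamics under Euler scaling, with speed given by the space-time volume. The conserved densities are the slow variables and the local configuration is the fast one. The dimension and the number of species are arbitrary, and the rates need only be continuous and positive. We assume no reversibility, gradient condition or attractiveness, and no knowledge of the invariant measures.

The rate function is an action integral. Its Lagrangian is dual to the thermodynamic limit of a principal eigenvalue, which we show to exist.

We also determine when the cost of the fast variable is its Donsker–Varadhan cost in infinite volume. This is so if and only if the number of conservation laws is at most the dimension.

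**MSC2020:** primary 60F10, 60K35; secondary 82C22, 49J45.

## 1 Introduction

### 1.1 Slow-fast systems without an explicit decomposition

A slow variable can leave its typical path through its own noise, or because the fast variable is held away from equilibrium. Kraaij and Schlottke [KS20] study the regime where these two mechanisms have comparable cost. For a finite-dimensional slow variable they obtain an action integral and describe its Lagrangian twice: as the dual of a principal eigenvalue, and as a double optimization over velocities and laws of the fast variable. Related results are in [FK06, Pu16, KP17, BDG18]. They list hydrodynamic limits among the motivating problems, and regard an explicit splitting into slow and fast components as a step towards more complicated systems.

Lattice gases are the basic example with no such splitting. The slow variable is the density profile, and the fast variable is the configuration around a macroscopic point. The same jumps move both. The fast dynamics has a continuum of invariant measures, which are unknown for general rates. Under Euler scaling on a torus of side $N$, the two mechanisms compete at speed $N^{d+1}$.

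Earlier work on dynamical large deviations of lattice gases falls into three groups.

- *Diffusive scaling.* The results of [KOV89, Qu95, BFG13] have speed $N^d$. They need a dynamics that is reversible to leading order, with known equilibria.
- *Euler scaling, speed $N$.* For the totally asymmetric exclusion process (TASEP), see [Va04, QT21].
- *Euler scaling, volume order.* Olla and Tsai [OT19] proved non-matching upper and lower bounds at speed $N^2$ for TASEP. The related five-vertex model was treated by Bethe ansatz in [GKW21]. For spin flips, where nothing is conserved, see [DP93].

To our knowledge, no large deviation principle under Euler scaling was available for general conservative dynamics. We prove one in the third regime.

### 1.2 An illustrating example

Consider simple exclusion on a ring, with jump rates $a_+>a_->0$ to the right and left. Its translation-invariant stationary laws are mixtures of Bernoulli measures [Li85]. By alternating between regions of different density, the system can hope to produce any mean current
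$$0\le j\le (a_+-a_-)\rho(1-\rho)$$
at cost $o(N^2)$. Any other current requires modified rates $w$ throughout the system, and these change the local law $\pi$. This suggests minimizing the entropy cost of $w$ over all $(\pi,w)$ with $\pi$ stationary for $w$. Our results show that this prescription is correct.

Now take three species on a ring. In one state, species 1 and 2 stream through each other. In another, only species 3 is present. The mixture of these states is stationary, but the streams cannot cross a region of species 3 for free. No pattern of regions realizes the mixture, and the prescription fails. With more space dimensions, the streams could run parallel to the interfaces. Theorem 3.3 locates the threshold.

### 1.3 The novelties of this paper

1. We prove a joint large deviation principle for the slow and fast variables of general exchange dynamics. The rates may depend on the whole density profile.
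2. We prove that the principal eigenvalue of the current-tilted generator has a thermodynamic limit, and that its dual is the Lagrangian.
3. We prove that the double optimization gives the correct cost of every stationary fast state exactly when there are at most $d$ conservation laws.

Positivity of the rates excludes TASEP. Also, our speed does not single out a hydrodynamic limit among the paths of zero cost.

The main difficulty is to glue local events while respecting the conservation laws. Such patching problems are familiar from random surfaces and dimers [CKP01, Sh05, CSW23], and quasiconvexity arises for vector-valued gradient fields in [KL14]. Our gluing rests on two facts: discrepancies do not multiply under the stirring construction, and mass can be transported at an $L\log L$ cost. The measure-flux formalism follows [BFG15], and the laminates in Section 7 come from compensated compactness [Ta79].

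Sections 2 and 3 contain the setting and the results. Section 4 reduces the large deviation principle to two bounds. Section 5 develops the gluing tools, Section 6 proves the bounds, and Section 7 treats the representations.

## 2 General setting

### 2.1 Preliminaries

Fix $d\ge1$, a number of species $q\ge2$ (vacancies count as a species), and $T>0$. Write $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$, $\mathbb T=(\mathbb R/\mathbb Z)^d$ and $D=[0,T]\times\mathbb T$.

Let $\Delta\subset\mathbb R^q$ be the probability simplex, with vertices $\delta_s$. Let $E$ be the space of measurable *profiles* $\rho:\mathbb T\to\Delta$. It is compact and metrizable in the weak topology. Inequalities such as $\rho\ge c$ are componentwise.

Let $F=\{1,\dots,q\}^{\mathbb Z^d}$, with shifts $(\tau_x\eta)(y)=\eta(x+y)$. We regard configurations on $\mathbb T_N$ as periodic elements of $F$. Such a configuration has profile $\rho^\eta(u)=\delta_{\eta(\lfloor Nu\rfloor)}$, and its *composition* is the vector of its particle numbers. Spaces of measures carry the weak topology.

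Set
$$S(x\,|\,y)=x\log(x/y)-x+y,\qquad \Psi(x)=x\log(\mathrm e+x).$$
Convergence $f_n\to f$ in $L\log L$ means $\int\Psi(|f_n-f|)\to0$. Continuous functions are dense in $L\log L$, so local averages of a function in this space converge to it.

### 2.2 Lattice gases as slow-fast systems

Let $\Gamma\subset\mathbb Z^d\setminus\{0\}$ be a finite set containing the unit vectors $e_1,\dots,e_d$, and put $G=\Gamma\times F$. A *bond* is a pair $(x,e)$ with $e\in\Gamma$. When it *rings*, the contents of $x$ and $x+e$ are exchanged, giving $\eta^{x,x+e}$.

**Assumption 2.1.** The function $r:\mathbb T\times E\times G\to(0,\infty)$ is continuous. On $\mathbb T_N$, the bond $(x,e)$ rings at rate $N\,r(x/N,\rho^\eta,e,\tau_x\eta)$.

**Assumption 2.2.** The initial configurations are deterministic, and their profiles converge to some $\rho_0\in E$ with $\int\rho_0>0$.

The slow variable is $\rho_N(t)=\rho^{\eta_t}$. We record the fast variable by measures on $D\times F$ and $D\times G$:
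$$\pi_N=\frac1{N^d}\sum_x dt\,\delta_{(x/N,\tau_x\eta_t)},\qquad 
\kappa_N=\frac1{N^{d+1}}\sum_{\text{rings }(t,x,e)}\delta_{(t,x/N,e,\tau_x\eta_{t-})}.$$
Rings that exchange equal species are counted too. We put $X_N=(\rho_N,\pi_N,\kappa_N)$, with the Skorokhod topology on the first component.

One ring carries the current $\mathsf j(e,\eta)=(\delta_{\eta(0)}-\delta_{\eta(e)})\otimes e$. The empirical current $j_N=\int_G\mathsf j\,d\kappa_N$ is a measure on $D$.

### 2.3 The cost of the fast variable

A *pair* $(\pi,\kappa)$ consists of a probability measure on $F$ and a finite measure on $G$. Its density and current are $\rho[\pi]=\int\delta_{\eta(0)}d\pi$ and $j[\kappa]=\int\mathsf j\,d\kappa$. Let $\hat\pi$ be the product of counting measure on $\Gamma$ with $\pi$. For continuous $a:G\to(0,\infty)$, define
$$I_a(\pi,\kappa)=\sup_{\phi\in C(G)}\Big\{\int\phi\,d\kappa-\int a(\mathrm e^\phi-1)\,d\hat\pi\Big\}.\tag{2.1}$$
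This equals $\int S(w|a)\,d\hat\pi$ if $\kappa=w\hat\pi$, and is infinite if there is no such $w$. Moreover,
$$I_a=I_1-\int\log a\,d\kappa+\int(a-1)\,d\hat\pi.\tag{2.2}$$

A pair is *stationary* if $\pi$ is translation invariant and
$$\int\sum_x\big[f(\tau_x\eta^{0,e})-f(\tau_x\eta)\big]\,\kappa(de,d\eta)=0\tag{2.3}$$
for all local $f$. When $\kappa=w\hat\pi$, this says that $\pi$ annihilates the generator with rates $w$. Denote the set of stationary pairs by $\mathcal S$.

Let $\mathcal S_k$ be the corresponding set on $\mathbb T_k$. There the sum and the exchange in (2.3) are taken on $\mathbb T_k$, and we require the pair to be carried by configurations of a single composition. Define
$$\mathcal I_a(\pi,\kappa)=\inf\Big\{\liminf_n I_a(\pi_n,\kappa_n):\ k_n\to\infty,\ \mathcal S_{k_n}\ni(\pi_n,\kappa_n)\to(\pi,\kappa)\Big\}.$$
This functional has compact sublevel sets, dominates $I_a$, is infinite outside $\mathcal S$, and also satisfies (2.2).

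## 3 Main results

Call $X=(\rho,\pi,\kappa)$ *admissible* if $\rho\in C([0,T],E)$, $\rho(0)=\rho_0$, $\pi=dt\,du\,\pi_{t,u}$, $\kappa=dt\,du\,\kappa_{t,u}$, and
$$\rho(t,u)=\rho[\pi_{t,u}],\qquad \partial_t\rho+\operatorname{div}j[\kappa_{t,u}]=0.$$

**Theorem 3.1 (Large deviations).** Under Assumptions 2.1 and 2.2, $X_N$ satisfies the large deviation principle with speed $N^{d+1}$ and good rate function
$$\mathcal J(X)=\int_D\mathcal I_{r(u,\rho(t),\cdot)}(\pi_{t,u},\kappa_{t,u})\,dt\,du$$
for admissible $X$, and $\mathcal J=\infty$ otherwise.

Define the Lagrangian by
$$\mathcal L_a(\rho,j)=\inf\{\mathcal I_a(\pi,\kappa):\rho[\pi]=\rho,\ j[\kappa]=j\}.$$
For $p\in\mathbb R^{q\times d}$, let $\lambda_k(n,p)$ be the principal eigenvalue of
$$f\mapsto\sum_{x\in\mathbb T_k,\ e\in\Gamma}a(e,\tau_x\eta)\big[\mathrm e^{p\cdot\mathsf j(e,\tau_x\eta)}f(\eta^{x,x+e})-f(\eta)\big]$$
on configurations of composition $n$.

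**Theorem 3.2 (Action-integral representation).** Under the same assumptions, $(\rho_N,j_N)$ satisfies the large deviation principle with speed $N^{d+1}$ and good rate function
$$J(\rho,j)=\int_D\mathcal L_{r(u,\rho(t),\cdot)}\big(\rho(t,u),j(t,u)\big)\,dt\,du$$
if $\rho$ is continuous, $\rho(0)=\rho_0$, $j\in L^1$ and $\partial_t\rho+\operatorname{div}j=0$. Otherwise $J=\infty$.

For $\rho\in\Delta$ with $\rho>0$, and any compositions with $k^{-d}n_k\to\rho$, the limit
$$\mathcal H_a(\rho,p)=\lim_{k\to\infty}k^{-d}\lambda_k(n_k,p)$$
exists, and $\mathcal L_a(\rho,j)=\sup_p\{p\cdot j-\mathcal H_a(\rho,p)\}$.

There are $q-1$ independent conservation laws.

**Theorem 3.3 (Double optimization).** The identity $\mathcal I_a=I_a$ holds on all of $\mathcal S$ if and only if $q-1\le d$. In that case
$$\mathcal L_a(\rho,j)=\inf\Big\{\sum_{e\in\Gamma}\int S\big(w(e,\eta)\,|\,a(e,\eta)\big)\pi(d\eta):\ (\pi,w\hat\pi)\in\mathcal S,\ \rho[\pi]=\rho,\ j[w\hat\pi]=j\Big\}.$$

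In particular, this formula holds for one-component exclusion processes in every dimension. Since $I_a=0$ exactly when $w=a$, we obtain a sharp form of local averaging.

**Corollary 3.4 (Averaging principle).** Let $q-1\le d$, and let $(\rho,j)$ solve the continuity equation from $\rho_0$ as in Theorem 3.2. The following are equivalent.

1. Every neighbourhood of $(\rho,j)$ has probability $\mathrm e^{-o(N^{d+1})}$.
2. For almost every $(t,u)$, the values $\rho(t,u)$ and $j(t,u)$ are the density and current of a translation-invariant law annihilating the generator with frozen rates $r(u,\rho(t),\cdot)$.

## 4 Strategy of the proof

### 4.1 Scenarios

Let $\mathbb P$ be the law of the *stirring process*, for which $r\equiv1$. Its bonds ring according to independent Poisson clocks of rate $N$. We work under $\mathbb P$ unless stated otherwise.

Fix $m$ with $\Gamma\subset B_m=[-m,m]^d$. Let $z=\Pi(\pi,\kappa)$ be the finite vector of masses that $\pi$ and $\kappa(\{e\}\times\cdot)$, $e\in\Gamma$, give to the patterns on $B_m$. Its $\ell^1$ norm is $|z|=1+\kappa(G)$, and $\rho[z]$, $j[z]$ are linear in $z$. Set
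$$\Lambda(z)=\inf\{\mathcal I_1(\pi,\kappa):\Pi(\pi,\kappa)=z\}.$$
By compactness of sublevel sets, $\Lambda$ is lower semicontinuous and $\Lambda\circ\Pi\uparrow\mathcal I_1$ as $m\to\infty$. Constants $C$ depend only on $d,q,\Gamma,m$ unless indicated.

Let $Z_N=\Pi(\pi_N,\kappa_N)$, a vector measure on $D$. A *field* is a function $z\in L\log L(D)$ such that $\rho=\rho[z]$ belongs to $C([0,T],E)$ and $\partial_t\rho+\operatorname{div}j[z]=0$.

A *scenario* is a sequence of initial configurations and clock events $A_N$, along some $N\to\infty$, such that $\rho_N(0)$ converges and $Z_N$ converges uniformly on $A_N$ to a deterministic limit. Its *cost* is $\limsup-N^{-d-1}\log\mathbb P(A_N)$.

**Lemma 4.1.**

(a) Suppose $\mathbb P(A_N)\ge\exp(-(\alpha+o(1))N^{d+1})$. Along a subsequence, the $A_N$ contain a scenario of cost at most $\alpha$. We may require that $(\pi_N,\kappa_N)$ converges on it, and that the configurations at finitely many given times are deterministic.

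(b) If $\rho_N(0)$ converges and $Z_N\to z\,dt\,du$ along some realizations, then $\rho_N\to\rho[z]$ uniformly in time, and the continuity equation holds.

(c) The limit of a scenario of finite cost is a field.

*Proof.* (a) By the Poisson tail bound we may restrict to bounded total mass of $\kappa_N$, and hence to a compact set of measures. Cover this set by finitely many balls of radius $1/i$, choose the most likely ball, and diagonalize. Fixing finitely many configurations loses only a factor $\mathrm e^{O(N^d)}$.

(b) For smooth $\varphi$, summing over rings gives
$$\int\varphi\,(\rho_N(t)-\rho_N(0))\,du=\int_{[0,t]\times\mathbb T}dj_N\,\nabla\varphi+O(1/N).$$
The right side converges uniformly in $t$, because the limit has no atoms in time.

(c) For $\phi\in C(D)$,
$$N^{-d-1}\log\mathbb E\exp\Big(N^{d+1}\int\phi\,d\kappa_N\Big)\to|\Gamma|\int_D(\mathrm e^\phi-1).$$
By Chebyshev's inequality, the limiting measure of the rings has finite entropy with respect to Lebesgue measure. Its density is therefore in $L\log L$. Now apply (b). ∎

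We call the argument in (a) *extraction*. It applies equally to finitely many additional statistics of the same kind.

### 4.2 Outline of the proof

**Proposition 4.2 (Upper bound).** A scenario with limit $z$ has cost at least $\int_D\Lambda(z)$. No positivity of the initial masses is needed.

**Proposition 4.3 (Lower bound).** Suppose Assumption 2.2 holds, and let $z$ be a field starting from $\rho_0$. For every neighbourhood $U$ of $z\,dt\,du$,
$$\liminf_N N^{-d-1}\log\mathbb P(Z_N\in U)\ge-\int_D\Lambda(z).$$

Both proofs use space-time blocks that are much wider than they are long. For the upper bound, we turn each block into a periodic motion on a small torus. For the lower bound, we assemble motions on small tori into a motion on the large one.

*Proof of Theorem 3.1.* First take $r\equiv1$. Suppose a closed set has probability at least $\exp(-\alpha N^{d+1})$ along a subsequence. Lemma 4.1 produces an admissible limit $X$ in that set. Proposition 4.2 and monotone convergence as $m\to\infty$ give $\mathcal J(X)\le\alpha$.

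Conversely, let $\mathcal J(X)<\infty$, so that $z=\Pi(\pi,\kappa)$ is a field for every $m$. Given a neighbourhood of $X$, Lemma 4.1(b) provides $m$ and a neighbourhood $U$ of $z$ such that, for large $N$, $Z_N\in U$ forces $X_N$ into the given neighbourhood. Proposition 4.3 yields the lower bound.

For goodness, let $\mathcal J(X^i)\le\alpha$. By the lower bound there are $N_i\to\infty$ such that $X_{N_i}$ is within $1/i$ of $X^i$ with probability at least $\exp(-(\alpha+1/i)N_i^{d+1})$. Extraction gives a limit point of $(X^i)$ with $\mathcal J\le\alpha$.

For general $r$, the density of the law with respect to $\mathbb P$ is $\exp(N^{d+1}\Phi(X_N))$, where
$$\Phi(X)=\int\log r(u,\rho(t-),\cdot)\,d\kappa-\int\big(r(u,\rho(t),\cdot)-1\big)\,d\hat\pi.$$
The function $\Phi$ is bounded when the mass of $\kappa$ is bounded, and is continuous at admissible points. Extraction remains valid because $r$ is bounded. Thus the same arguments apply with $\mathcal J-\Phi$ in place of $\mathcal J$. By (2.2), this is the stated rate function. ∎

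## 5 Changing and moving particles

### 5.1 Discrepancies

If two configurations undergo the same exchange, their Hamming distance is unchanged. If only one of them does, it increases by at most two. The next lemma converts this into control of the statistics.

**Lemma 5.1.** For all $\alpha,\beta>0$ there is $\varepsilon>0$ with the following property. Let $\eta,\eta'$ be adapted to a filtration for which the clocks are Poisson. Compute $Z_N,Z_N'$ from them using the same rings. Then
$$\mathbb P\Big(\frac1{N^d}\int_0^T\#\{x:\eta_t(x)\ne\eta'_t(x)\}\,dt\le\varepsilon,\ \ \|Z_N-Z'_N\|_{TV}>\beta\Big)\le \mathrm e^{-\alpha N^{d+1}}.$$

*Proof.* Let $Y$ count the rings $(t,x,e)$ for which $\eta_{t-}$ and $\eta'_{t-}$ differ on $x+B_m$. On the first event, its compensator $\tilde Y$ is at most $C\varepsilon N^{d+1}$, and $\|Z_N-Z_N'\|_{TV}\le C\varepsilon+2N^{-d-1}Y$. Apply Chebyshev's inequality to the martingale $\exp(\lambda Y-(\mathrm e^\lambda-1)\tilde Y)$. Choose first $\lambda$ large and then $\varepsilon$ small. ∎

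### 5.2 Transport

A *schedule* is a finite list of exchanges, each with a time interval, such that exchanges sharing a site have disjoint intervals. Its *price* is
$$b=N^{-d-1}\sum_{\text{exchanges}}\Big(1+\log^+\frac1{N\,|\text{interval}|}\Big).$$
The probability that the clocks execute exactly a given schedule during a time $\theta$ is at least $\exp(-N^{d+1}(|\Gamma|\theta+b))$. Its contribution to $Z_N$ has mass at most $\theta+b$.

We say that $\rho$ can be *steered* to $\rho'$ in time $\theta$ at price $b$ if the following holds. Whenever $\eta_N,\eta_N'$ have equal compositions and profiles tending to $\rho,\rho'$, there are schedules on $[0,\theta]$ leading exactly from $\eta_N$ to $\eta_N'$, with price at most $b+o(1)$.

We use the routing theorem of Alon, Chung and Graham [ACG94]:

> Every permutation of a box in $\mathbb Z^d$ with sides at most $k$ is a product of at most $C_dk$ rounds of disjoint nearest-neighbour transpositions.

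**Lemma 5.2.** For all $b,\theta>0$ there is $\delta>0$ such that profiles at distance less than $\delta$ in $E$ can be steered to each other in time $\theta$ at price $b$.

*Proof.* Divide $\mathbb T_N$ into $n^d$ nearly equal cubes, called cells. Lay down also a grid of cubes of side $\lfloor vN\rfloor$, with $v\ll1/n$. In each cell choose one grid cube as its *pocket*.

If $\delta=\delta(n,v)$ is small, the compositions of $\eta_N$ and $\eta'_N$ in each cell differ in $\ell^1$ by less than the size of a pocket. We can then pass from $\eta_N$ to $\eta_N'$ in three stages: permute within the cells, permute the union of the pockets, and permute within the cells again.

By routing, the first and last stages have price at most $Cn^{-1}(1+\log^+(C/\theta))$.

For the middle stage, gather the pockets into one cube by at most $C_n/v$ exchanges of adjacent grid cubes. Permute that cube, and undo the gathering. By routing, this takes $C_nN$ rounds and $C_nv^dN^{d+1}$ exchanges. Its price is at most $C_nv^d(1+\log^+(C_n/\theta))$. Choose first $n$ large and then $v$ small. ∎

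**Lemma 5.3.** Let $\rho,\rho'\in E$ with $\rho'\ge c>0$. Let $W:\mathbb T\to\mathbb R^{q\times d}$ be in $L\log L$, with $\sum_sW_s=0$ and $\operatorname{div}W=\rho-\rho'$. Then $\rho$ can be steered to $\rho'$ in any time $\theta>0$ at price
$$C_c\,\theta\int_{\mathbb T}\Psi(|W|/\theta)\,du.$$

*Proof. Step 1: smooth data with $\rho,\rho'\ge c$.* We show that here $C_c=C\log(\mathrm e/c)$ works.

Take a product partition of $\mathbb T_N$ into cells with sides between $k$ and $2k$. Here $k$ is independent of $N$, and $k^dc$ is of the order of a large constant.

By Lemma 5.2, we may choose any initial configuration with the correct composition and limiting profile, and we need only reach the limiting profile $\rho'$. These two adjustments use arbitrarily little time and price. Rounding cumulative masses along the rows of cells gives an initial configuration whose composition in each cell $Q$ is within $C$ of $N^d\int_{Q/N}\rho$.

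For an oriented face $f$ between two cells and a species $s\ne q$, put
$$n_{f,s}=N^d\int_{f/N}W_s\cdot\mathbf n .$$
A *transfer* moves one particle of species $s$ across $f$, in the direction given by the sign of $n_{f,s}$, in return for a particle of species $q$. It takes at most $Ck$ nearest-neighbour exchanges inside the two cells.

Make $\lfloor|n_{f,s}|\rfloor$ transfers, the $i$-th during the $i$-th time window of length $\theta/|n_{f,s}|$. By the divergence theorem, the composition of $Q$ at time $t$ stays within $C$ of
$$N^d\int_{Q/N}\big(\rho+\tfrac t\theta(\rho'-\rho)\big)\ge k^dc .$$
So the required particles are always present. The rounding errors are bounded on each face and contribute $O(1/N)$ against a smooth test function. Hence the final profile tends to $\rho'$.

It remains to separate transfers that share a cell. For a point $u_f\in f/N$, let
$$\sigma_f=\big[Nk^{d-1}(1+|W(u_f)|/\theta)\big]^{-1}.$$
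Each window has length at least $\sigma_f/C$, and we use only its initial part of that length. For large $N$, the values of $\sigma$ at faces of a common cell agree up to a factor two. Each such initial part therefore overlaps those of a bounded number of conflicting transfers. For a large constant $C'$, we can greedily give every transfer a slot of length $\sigma_f/C'$, disjoint from all conflicting slots.

Divide each slot equally among its exchanges. The face $f$ has at most $CNk^{d-1}\sup_{f/N}|W|$ transfers. Summing over faces bounds the limiting price by
$$C\int|W|\log\big(Ck^d(1+|W|/\theta)\big)\,du,$$
as required.

*Step 2: general data.* Mollification, Jensen's inequality and Lemma 5.2 remove the smoothness assumption.

To remove the lower bound on $\rho$, set $\rho^i=\rho+2^{-i}(\rho'-\rho)\ge2^{-i}c$. Pass from $\rho^i$ to $\rho^{i-1}$ with flux $2^{-i}W$ in time $2^{-i-1}\theta$. The prices sum to the asserted bound, because $\sum_i2^{-i}\log(2^i\mathrm e/c)<\infty$. Lemma 5.2 handles the initial passage from $\rho$ to $\rho^i$ for large $i$. ∎

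## 6 Proof of the large deviation bounds

View $\mathbb T_k$ as the cube $\{0,\dots,k-1\}^d$. Its *seam* is the set of bonds that wrap around. We use blocks of side $\ell$ and duration $h\ell$, where $1/\ell$ and $T/h$ are integers. The time intervals $[ih\ell,(i+1)h\ell]$ are called *strips*.

### 6.1 The upper bound

**Lemma 6.1.** Suppose that on an event $A$ the stirring process on $\mathbb T_k$ returns at time $t$ to its deterministic initial configuration. Then
$$(\pi,\kappa)=t^{-1}\,\mathbb E\big[(\pi_k,\kappa_k)([0,t]\times\mathbb T\times\cdot)\,\big|\,A\big]$$
belongs to $\mathcal S_k$, and $I_1(\pi,\kappa)\le-(tk^{d+1})^{-1}\log\mathbb P(A)$.

*Proof.* The increments of $\sum_xf(\tau_x\eta)$ sum to zero on $A$, which gives (2.3). For $\phi\in C(G)$, the variable
$$\exp\Big(k^{d+1}\Big[\int\phi\,d\kappa_k-\int(\mathrm e^\phi-1)\,d\hat\pi_k\Big]\Big)$$
has mean one. Restrict to $A$, apply Jensen's inequality, and use (2.1). ∎

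*Proof of Proposition 4.2.* Let the scenario $A_N$ have cost $\alpha<\infty$.

*Step 1: reduction to $\rho\ge c$.* Independently of the clocks, resample each initial site uniformly with probability $qc$. Evolve the new configuration with the same rings.

For every realization of the clocks and every time, the resampled particles of a given species occupy an i.i.d. Bernoulli($c$) set of sites. Their space-time empirical measure therefore tends in probability to $c\,dt\,du$, uniformly in the clocks. By Fubini's theorem, we can fix resamplings that change at most $2qcN^d$ sites and for which this convergence holds on half of $A_N$.

Lemma 5.1 and extraction give a scenario of cost at most $\alpha$ whose limit $z^c$ has density at least $c$. Moreover $z^c\to z$ in $L^1$ as $c\to0$. By Fatou's lemma, it suffices to treat $\rho\ge c$.

*Step 2: independent blocks.* Place $\ell^{-d}$ disjoint cubes of side $k=\lfloor\ell N\rfloor$ in a regular array in $\mathbb T_N$. Call a bond *cut* if it is not interior to one of the cubes.

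A given bond is cut for at most a fraction $C/(\ell N)$ of the $N$ diagonal translates of the array. Thus, at a loss of a factor $N$ in probability, we can fix a translate for which there are at most $C\ell^{-1}N^d\int|z|$ cut rings. Pass to a subsequence along which the rescaled translates converge.

Let $\eta'$ equal $\eta$ at the start of each strip, and then follow only uncut rings. The time integral of their Hamming distance is at most $ChN^d\int|z|$. Given $\beta>0$, choose $h$ small, independently of $\ell$. Lemma 5.1 and extraction show that, without increasing the cost, we may assume that the statistics of $\eta'$ converge to some $z'$ with
$$\|z'-z\|_{L^1}\le\beta,\qquad |z'|\le|z|.\tag{6.1}$$
We also fix the configurations at the starts of the strips.

The evolution of $\eta'$ in a block $B$ now depends only on the clocks in $B$. So the events that the individual blocks approximate their limits are independent.

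Regard each cube as a torus $\mathbb T_k$ whose seam does not ring. This requirement loses a factor $\mathrm e^{O(N^d)}$. Reading patterns periodically does not affect the limit, which gives no mass to the faces. Along a subsequence, each block thus yields, after rescaling, a scenario on $[0,h]\times\mathbb T$ of cost $h\alpha_B$, where
$$\sum_B|B|\,\alpha_B\le\alpha.\tag{6.2}$$

*Step 3: closing the loops.* Let $\bar z_B$ be the mean of $z'$ on $B$. In the rescaled block put
$$W=\int_0^h\big(j[\bar z_B]-j[z']\big)\,dt.$$
The constant current has zero divergence on the torus. Hence $\operatorname{div}W$ is the final profile minus the initial one. The initial profile is at least $c$.

By Lemma 5.3 and Jensen's inequality, we can return exactly to the initial configuration in time $\theta h$ at price $hb_B$, where
$$b_B=\frac{C_c\theta}{|B|}\int_B\Psi\big(|j[z'-\bar z_B]|/\theta\big).$$
Apply Lemma 6.1 and take a limit point as $k\to\infty$. We get $z''_B$ with
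$$\Lambda(z''_B)\le\alpha_B+b_B+|\Gamma|\theta,\qquad |z''_B-\bar z_B|\le2\theta|\bar z_B|+b_B.$$

For fixed $\theta$, let $\beta,h,\ell\to0$. By (6.1) and dominated convergence, $z'\to z$ in $L\log L$, and so do its block averages. Thus $\sum_B|B|b_B\to0$.

Now let $\theta\to0$ along a diagonal sequence. The step functions $z''$ converge to $z$ in $L^1$, and $\limsup\int\Lambda(z'')\le\alpha$ by (6.2). Fatou's lemma completes the proof. ∎

### 6.2 The lower bound

For $\bar\rho\in\Delta$ with $\bar\rho>0$, let $R_c$ act on patterns by resampling each site independently, with probability $c$, from $\bar\rho$. Then
$$\rho[R_cz]=(1-c)\rho[z]+c\bar\rho,\qquad j[R_cz]=(1-c)j[z].$$

**Lemma 6.2.** We have $\Lambda(R_cz)\le\Lambda(z)$.

*Proof.* On configurations of composition $n$, choose uniformly, and disjointly, $\lfloor cn_s\bar\rho_{s'}\rfloor$ particles of species $s$ for each $s'\ne s$, and change them to $s'$. This Markov kernel commutes with all permutations of sites and produces a single composition. It therefore preserves $\mathcal S_k$. By convexity it does not increase $I_1$.

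Apply it to a sequence of pairs realizing $\Lambda(z)<\infty$. On patterns containing only species of positive limiting density, its action converges to $R_c$. The other patterns have vanishing $\pi$-mass. They also have vanishing $\kappa$-mass, because $I_1$ is bounded. ∎

The next lemma passes from a subsequence of torus sizes to all scales.

**Lemma 6.3.** Let $\Lambda(z)<\infty$ and $h>0$. There are integers $K_n\le n$, defined for all large $n$ and with $K_n/n\to1$, and a scenario on the tori $\mathbb T_{K_n}$ over $[0,h]$ with constant limit $z$ and cost at most $h\Lambda(z)$.

*Proof.* Take $(\pi,w\hat\pi)\in\mathcal S_k$, with $k$ large, statistics $z_k$ and cost $I$. Mixing in a little of the uniform pair, we may assume that $w$ and $\pi$ are positive on the configurations of the given composition. We work in unscaled time, in which the reference clocks have rate one.

Let $Q$ be the law on $[0,\tau]$ of the irreducible chain with rates $w$, started from a fixed configuration. Its relative entropy with respect to the reference clocks is $\tau k^dI+o(\tau)$.

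Let $R$ record the seam rings, together with the two species exchanged at each. Their expected number is at most $C|z_k|k^{d-1}\tau+o(\tau)$. By the chain rule, the mean relative entropy of the non-seam rings given $R$ is at most
$$\tau k^dI+2\log q\cdot\mathbb E_Q\#R+o(\tau).$$

Tile $\mathbb T_K$, where $K$ is a multiple of $k$, by copies of the cube. Start periodically and take $\tau=hK$. Sample one record $R$. Given $R$, sample the interior rings of the different cubes independently from $Q(\cdot|R)$. At each time in $R$, pause all interiors for a time $k^{-d}$. During this pause, let every translate of the recorded seam bond ring once, at an independent uniform time.

All cubes exchange the same species across their faces. So each cube, with the pauses removed, follows a copy of the chain. Each pause costs $O(\log k)$ relative entropy per cube, and keeping the seams otherwise silent costs $O(k^{d-1}\tau)$ per cube. Restricted to $[0,hK]$, the resulting law has relative entropy at most
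$$hK^{d+1}\Big(I+C|z_k|\frac{\log k}k+o(1)\Big).$$

The pauses take a fraction at most $C|z_k|/k$ of the time. Sites within distance $m$ of a face form a fraction at most $C/k$. By the ergodic theorem for each copy, with probability tending to one, $Z_K$ is within $Ch|z_k|^2/k$ of $z_k\,dt\,du$ in the bounded Lipschitz metric.

The entropy inequality
$$-\log\mathbb P(A)\le\frac{H(Q'|\mathbb P)+\log2}{Q'(A)}$$
turns these bounds into a lower bound on the probability of this event. Finally, let the pairs run through a sequence realizing $\Lambda(z)$, with $k=k(n)\to\infty$ sufficiently slowly, and take $K_n=k\lfloor n/k\rfloor$. ∎

*Proof of Proposition 4.3.* We may assume $\int\Lambda(z)<\infty$. It suffices to prove the bound along a further subsequence of any given subsequence.

*Step 1: reduction.* Reserve a short initial time interval. Delaying $z$ by this time changes it little in $L^1$. By Lemma 5.2, within that interval we can cheaply reach any configuration of the correct composition whose limiting profile is close enough to $\rho_0$.

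Lemma 6.2, with $\bar\rho=\int\rho_0$, then lets us assume that $\rho=\rho[z]$ is bounded below by some $c>0$. It remains to construct scenarios with the correct composition, initial profile near $\rho(0)$, limit near $z$, and cost at most slightly above $\int\Lambda(z)$.

*Step 2: approximation of the field.* In every block $B$, let $z_B$ be the value of $z$ at a uniform random point of $B$. Let $z^\ell$ be the resulting step function. By density of continuous functions, we can choose the points so that
$$z^\ell\to z\ \text{ in }L\log L,\qquad \int\Lambda(z^\ell)\to\int\Lambda(z)\qquad(h,\ell\to0).$$

Let $\rho_i$ be the time average of $\rho$ over strip $i$. The continuity equation gives
$$\rho_i-\rho_{i+1}=h\ell\,\operatorname{div}v_i,$$
where $v_i$ is the average of $j[z]$ over strips $i$ and $i+1$ with a tent-shaped weight. As step functions of time, $\rho_i\to\rho$ in $L^1$ and $v_i\to j[z]$ in $L\log L$.

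*Step 3: running phases.* Fix $\theta\in(0,1)$. Split each strip into a running phase of length $(1-\theta)h\ell$, followed by a steering phase.

For each $B$, take the scenario of Lemma 6.3 for $z_B$, with $n=\lfloor\ell N\rfloor$ and $K=K_n$. Restrict it to the duration of the running phase. Its limit is translation invariant. By averaging over translates as before, we may assume that its seam rings at most $ChK^d|z_B|$ times.

Place these tori, cut open, in their blocks. Use the clocks of $\mathbb T_N$ for their interior bonds and independent auxiliary clocks for their seams. Require all other bonds of $\mathbb T_N$ to be silent during the running phases. This event has cost at most $\int\Lambda(z^\ell)$.

Start running phase $i$ of the actual process from a configuration of the correct composition with limiting profile $\rho_i$. By changing species within small cubes, we can choose it to differ from the initial configurations of the block scenarios at no more than
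$$N^d\big(\|\rho_i-\rho[z^\ell]\|_{L^1(\mathbb T)}+o(1)\big)$$
sites. Only seam rings create further discrepancies. Thus the integrated Hamming distance, divided by $N^d$, is at most
$$\sum_ih\ell\,\|\rho_i-\rho[z^\ell]\|_{L^1(\mathbb T)}+Ch\int|z^\ell|+o(1).$$
This tends to zero with $h$ and $\ell$.

Apply Lemma 5.1, fix the auxiliary clocks by Fubini's theorem, and extract. Without increasing the cost, the actual statistics converge on the running phases to some $z'$, with $|z'|\le|z^\ell|$ and $\|z'-z^\ell\|_{L^1}\to0$ as $h,\ell\to0$. By uniform integrability, $z'-z^\ell\to0$ in $L\log L$ on these phases.

*Step 4: steering phases.* For each strip but the last, put
$$W_i=h\ell\,v_i-\int_{\text{running phase }i}j[z']\,dt.$$
Its divergence is the profile at the end of that running phase minus $\rho_{i+1}$. Since $\rho_{i+1}\ge c$, Lemma 5.3 connects this phase to the next. In the last steering phase we keep all bonds silent.

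As a step function of time, $W_i/(h\ell)$ tends to $\theta j[z]$ in $L\log L$. The total price therefore satisfies
$$\limsup_{h,\ell\to0}\ C_c\sum_i\theta h\ell\int_{\mathbb T}\Psi\Big(\frac{|W_i|}{\theta h\ell}\Big)\le C_c'\,\theta\int_D\Psi(|j[z]|).$$
So both the cost of the steering phases and their contribution to $Z_N$ vanish as $\theta\to0$. This gives the required scenarios. ∎

## 7 Representations of the rate function

### 7.1 The principal eigenvalue

**Lemma 7.1.** Let $z$ be a field on $[0,T]\times\mathbb T$, with $T\ge1$ and mean $\bar z$, such that $\rho[\bar z]>0$ and $\int\Lambda(z)<\infty$. Let $k^{-d}n_k\to\rho[\bar z]$. There are pairs $(\pi^k,\kappa^k)\in\mathcal S_k$ of composition $n_k$ with
$$\limsup_k|\Pi(\pi^k,\kappa^k)-\bar z|\le\frac{C|\bar z|}T,\qquad\limsup_kI_1(\pi^k,\kappa^k)\le\frac1T\int\Lambda(z)+\frac CT.$$

*Proof.* Follow $z$ using Proposition 4.3. By routing, return to the initial configuration in time one at price $C$. Apply Lemma 6.1. ∎

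*Proof of Theorem 3.2.* The large deviation principle follows from Theorem 3.1 by contraction. The infimum passes inside the integral by measurable selection, since the integrand is lower semicontinuous with compact sublevel sets.

Next, we have
$$k^{-d}\lambda_k(n,p)=\max\{p\cdot j[\kappa]-I_a(\pi,\kappa):(\pi,\kappa)\in\mathcal S_k\text{ of composition }n\}.\tag{7.1}$$
Indeed, let $\psi$ be the positive eigenvector, which is translation invariant. Put $\phi=p\cdot\mathsf j+\log(\psi(\eta^{0,e})/\psi(\eta))$. Inserting $\phi$ in (2.1) gives "$\ge$". The rates $w=a\mathrm e^\phi$, with their invariant law, give equality.

The maximizers in (7.1) have bounded cost, because $I_a$ grows superlinearly in the mass of $\kappa$. Taking limit points gives
$$\limsup_kk^{-d}\lambda_k(n_k,p)\le\sup_j\{p\cdot j-\mathcal L_a(\rho,j)\}.$$
For the matching lower bound, apply Lemma 7.1 to constant fields, let $T$ and $m$ tend to infinity, and use (2.2) and (7.1).

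Finally, let $z_1,z_2$ have the same density $\rho>0$. The function equal to $z_1$ up to time $\gamma T$ and to $z_2$ afterwards is a field. Lemma 7.1 with $T\to\infty$ gives
$$\Lambda(\gamma z_1+(1-\gamma)z_2)\le\gamma\Lambda(z_1)+(1-\gamma)\Lambda(z_2).\tag{7.2}$$
Letting $m\to\infty$ shows that $\mathcal L_a(\rho,\cdot)$ is convex. It is also lower semicontinuous, so Legendre duality applies. ∎

### 7.2 The double optimization

We need an explicit family of stationary pairs. Given numbers $\alpha_i(s)$ and a constant $M_0$ large enough to make the rates positive, set
$$w(e_i,\eta)=M_0+\alpha_i(\eta(0))-\alpha_i(\eta(e_i)),\tag{7.3}$$
and $w(e,\cdot)=1$ for the other $e\in\Gamma$.

On a torus, the differences between forward and backward rates telescope. So the uniform law on each composition is invariant. In the limit we obtain the pair $(\nu_\rho,w\hat\nu_\rho)$, where $\nu_\rho$ is the product measure, and for this pair $\mathcal I_1=I_1$. Its current is
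$$j_{s,i}=2\rho_s\Big(\alpha_i(s)-\sum_{s'}\rho_{s'}\alpha_i(s')\Big).\tag{7.4}$$
Taking $\alpha_i(s)=j_{s,i}/(2\rho_s)$ realizes any $(\rho,j)$ with $\rho>0$ and $\sum_sj_s=0$, at locally bounded cost.

*Proof of Theorem 3.3, sufficiency.* Let $q-1\le d$. By (2.2) we may take $a=1$.

*Step 1: $\Lambda$ is convex.* We prove (7.2) for arbitrary $z_1,z_2$ of finite cost. By Lemma 6.2 and lower semicontinuity, we may assume that both densities are positive.

Write $y_i=(\rho[z_i],j[z_i])$, a matrix with $q$ rows in $\mathbb R^{1+d}$. Put $\bar y=\gamma y_1+(1-\gamma)y_2$ and $M=y_1-y_2$. The rows $M_s$ sum to zero, so $M$ has rank at most $d$. Choose a unit vector $\xi\in\mathbb R^{1+d}$ orthogonal to all rows.

Let $g$ be a periodic sawtooth with slope $1-\gamma$ on a fraction $\gamma$ of its period and slope $-\gamma$ elsewhere. Take $\chi\in C_c^\infty((0,1)^d)$ with values in $[0,1]$. With $\nabla$ the space-time gradient, define
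$$\varphi=n^{-1}\chi(u)\,g(n\,\xi\cdot(t,u)),\qquad y_s=\bar y_s+(\xi\cdot\nabla\varphi)M_s-(M_s\cdot\nabla\varphi)\xi.$$
Each row $y_s$ has zero space-time divergence, so $y$ solves the continuity equation.

In the interior of $\{\chi=1\}$, the matrix $y$ takes the values $y_1$ and $y_2$ according to the slope of $g$. There we set $z=z_1$ or $z_2$ accordingly. Elsewhere $y$ is within $O(1/n)$ of the segment $[y_1,y_2]$. There we take for $z$ the statistics of the product pair with density and current $y$, whose cost is bounded.

Apply Lemma 7.1 to this field. Let $n\to\infty$, let $\{\chi=1\}$ exhaust the cube, and let $T\to\infty$. This proves (7.2).

*Step 2: identification.* Let $(\pi,w\hat\pi)\in\mathcal S$ have finite cost $I$ and statistics $z$. By Step 1, it suffices to show $g(z)\le I$ for every affine $g\le\Lambda$. We may take $g$ linear, since $\pi$ has mass one. Proposition 4.2, extraction and the Poisson tail bound give, for every $h>0$,
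$$\limsup_N N^{-d-1}\log\max_\eta\mathbb E_\eta\exp\big(N^{d+1}g(Z_N([0,h]\times\mathbb T))\big)\le0.\tag{7.5}$$

Define a Markov chain on configurations in the cube $Q=\{0,\dots,N-1\}^d$. An interior bond rings at rate $N\,\mathbb E_\pi[w(e,\tau_x\eta)\,|\,\eta_Q]$. For a bond with one endpoint in $Q$, that endpoint changes to $s$ at rate
$$N\,\mathbb E_\pi\big[w(e,\tau_x\eta)\mathbf 1\{\text{the other endpoint holds }s\}\,\big|\,\eta_Q\big].$$
By (2.3), the marginal of $\pi$ on $Q$ is invariant. Run the chain from this law for time $h$. Let $\eta'$ be the process on $\mathbb T_N$ with the same initial configuration that follows only the interior rings.

By Jensen's inequality, the rings of $\eta'$, given the initial configuration, have mean relative entropy at most $hN^{d+1}(I+o(1))$ with respect to $\mathbb P$.

The expected Hamming distance between the two processes is at most $Ch|z|N^d$. Conditional expectations of $w$ are uniformly integrable. Hence the mean of $h^{-1}Z_N'([0,h]\times\mathbb T)$ tends to $z$ as $N\to\infty$ and then $h\to0$.

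The entropy inequality and (7.5) now give $g(z)\le I$. Thus $\Lambda(z)\le I$ for every $m$, and $\mathcal I_1=I_1$ on $\mathcal S$. ∎

For necessity we use the weak-type argument for two-state rigidity; compare [DPR18].

*Proof of Theorem 3.3, necessity.* Let $q\ge d+2$, and write $*$ for species $d+2$. In (7.3), take $\alpha_i(s)=\mathbf 1\{s=i\}$ and $M_0=2$. Let $\rho^1$ be uniform on $\{1,\dots,d+1\}$, and let $\rho^2=\delta_*$. Denote the corresponding density-current matrices by $y^1,y^2$.

The matrix $M=y^1-y^2$ has rank $d+1$. Indeed, its row $*$ is $(-1,0)$. By (7.4), the current parts of rows $1,\dots,d$ form a multiple of the invertible matrix $(\mathbf 1\{s=i\}-\frac1{d+1})_{s,i\le d}$.

Put $\pi=\frac12(\nu_{\rho^1}+\nu_{\rho^2})$. Then $(\pi,w\hat\pi)\in\mathcal S$ and $I_w(\pi,w\hat\pi)=0$. Suppose that $\mathcal I_w$ vanishes there too. Then, along some $k\to\infty$, there are pairs $(\pi^k,w_k\hat\pi^k)\in\mathcal S_k$ converging to this pair with $I_w\to0$. In particular,
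$$\int|w_k-w|\,d\hat\pi^k\to0.\tag{7.6}$$

Run the stationary chain with rates $w_k$ in unscaled time. The world lines of species $s$, with jumps drawn as straight segments, form a divergence-free vector measure in space-time. Average these measures over sliding cubes of integer side $R$ to get a matrix field $y$. Let $\chi\in[0,1]$ be one minus its density of species $*$. We claim that
$$\lim_{R\to\infty}\limsup_{k\to\infty}\mathbb E\big[|y-y^2-\chi M|+\chi(1-\chi)\big]=0.\tag{7.7}$$

For fixed $R$, with probability tending to one, a neighbourhood of the cube initially contains only $*$ or no $*$ at all. This persists for time $R$, because the mean rate of exchanges between $*$ and other species tends to zero. In the first case $y=y^2$ and $\chi=0$. In the second case $\chi=1$. The averaged current then differs from its compensator by a martingale term of variance $O(R^{-d-1})$. By (7.6), we may replace $w_k$ by $w$ in the compensator. The law of large numbers for $\nu_{\rho^1}$ gives $y\approx y^1$, which proves (7.7).

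Let $R\to\infty$ slowly, rescale space and time by $k$, and choose suitable realizations. Since $y$ is divergence free and $M$ has full column rank, we obtain functions $\chi_k:(0,1)\times\mathbb T\to[0,1]$ and matrix fields $V_k$ with
$$\nabla\chi_k=\operatorname{div}V_k,\qquad\|V_k\|_{L^1}\to0,\qquad\|\chi_k(1-\chi_k)\|_{L^1}\to0.$$
Here the derivatives are in space-time. Weak limits of $\chi_k$ are constant. The composition is fixed and the density of $*$ tends to $\frac12$, so $\chi_k\to\frac12$ weakly.

For $\varphi\in C_c^\infty(0,1)$, on the $(d+1)$-dimensional torus,
$$\nabla\big(\varphi(\chi_k-\tfrac12)\big)=\operatorname{div}(\varphi V_k)-V_k\nabla\varphi+(\chi_k-\tfrac12)\nabla\varphi.$$
Take the divergence and invert the Laplacian. The contribution of the first term tends to zero in measure, because second-order Riesz transforms are bounded from $L^1$ to weak $L^1$ [St70]. The other two contributions tend to zero in $L^1$, because an integrable convolution kernel acts on an $L^1$-null sequence and on a bounded weakly null sequence.

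Therefore $\chi_k\to\frac12$ in measure. This contradicts $\chi_k(1-\chi_k)\to0$. So $\mathcal I_w>I_w$ at this pair, and by (2.2) the same holds for every $a$. ∎
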